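\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Complex coefficients and a subharmonic weight]{A short proof of the perturbation theorem for elliptic operators with complex coefficients and the $L^p$ Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
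We give a short, self-contained proof of the Dahlberg-type perturbation theorem of Dindo\v{s} and Pipher for $p$-elliptic operators $\cL=\di A(x)\nabla+B(x)\cdot\nabla$ in $\R^n_+$. The equation is tested once, against a function containing a bounded subharmonic weight. The weight absorbs the errors caused by the coefficients and, at the same time, produces the nontangential maximal function. No comparison of the square function with the maximal function is needed, and all $1<p<\infty$ are treated together.

The same argument gives $L^p$ solvability under a Carleson condition on the oscillation of the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Dahlberg \cite{Da} discovered that Carleson measures describe how far the coefficients of a real elliptic operator can be moved without losing solvability of the $L^p$ Dirichlet problem, and Fefferman, Kenig and Pipher \cite{FKP} sharpened his criterion. A parallel theory treats operators whose coefficients themselves obey a Carleson condition \cite{KP}. When the Carleson norm is small, it gives solvability for a prescribed $p>1$ \cite{DPP}.

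For complex coefficients neither the maximum principle nor elliptic measure is available. Dindo\v{s} and Pipher showed that the algebraic condition of $p$-ellipticity is an adequate substitute, first for solvability \cite{DP1} and then for perturbation \cite{DP2}. The purpose of this paper is to give a simpler proof of the main result of \cite{DP2}, which we now state.

Throughout, $n\ge2$, $\Omega=\R^n_+=\{(x_0,x'):x_0>0\}$, $\delta(x)=x_0$ and $W(x)=B_{\delta(x)/2}(x)$. A matrix is in \emph{canonical form} if $A_{00}=1$ and $A_{0j}$ is real for $1\le j\le n-1$. The remaining terminology is defined in section 2.

\begin{theorem}\label{T:pert}
Let $1<p<\infty$ and $\cL_k=\di A^k\nabla+B^k\cdot\nabla$, $k=0,1$. Assume that $A^0$ is $p$-elliptic with constants $\lambda_p,\Lambda$, is in canonical form, and has locally Lipschitz entries $A^0_{0j}$. Set
\begin{align*}
d\mu'(x)&=\sup_{W(x)}\Big[\sum_j|\partial_0A^0_{0j}|^2+\Big|\sum_j\partial_jA^0_{0j}\Big|^2+|B^0|^2\Big]\delta(x)\,dx,\\
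dm(x)&=\sup_{W(x)}\big[|A^0-A^1|^2\delta(x)^{-1}+|B^0-B^1|^2\delta(x)\big]\,dx .
\end{align*}
There is $K=K(\lambda_p,\Lambda,n,p)>0$ such that, if $\|\mu'\|_{\cC}<K$ and $\|m\|_{\cC}<K$, then $A^1$ is $p$-elliptic and the $L^p$ Dirichlet problem for $\cL_1$ is solvable. In particular, for every aperture $a>0$, all energy solutions of $\cL_1u=0$ with datum $f$ satisfy
\begin{equation}\label{main}
\|\tilde N_{p,a}(u)\|_{L^p(\partial\Omega)}+\|\tilde N_{2,a}(u)\|_{L^p(\partial\Omega)}\le C\|f\|_{L^p(\partial\Omega)},
\end{equation}
with $C=C(\lambda_p,\Lambda,n,p,a)$.
\end{theorem}

This contains \cite[Theorem 1.2]{DP2}. There it is also assumed that
$\sup_{W(x)}[|\nabla A^0|^2+|B^0|^2]\delta(x)\,dx$ is a Carleson measure, and $K$ and $C$ may depend on its norm. Taking $\cL_1=\cL_0$ recovers the solvability theorem of \cite{DP1}. The next two statements contain \cite[Theorem 1.3 and Corollary 1.4]{DP2}.

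\begin{theorem}\label{T:osc}
Let $1<p<\infty$, let $A$ be $p$-elliptic with constants $\lambda_p,\Lambda$ and in canonical form, and set
\[
d\mu'(x)=\Big(\delta(x)^{-1}\sum_j\big(\osc_{W(x)}A_{0j}\big)^2+\delta(x)\sup_{W(x)}|B|^2\Big)dx .
\]
There is $K=K(\lambda_p,\Lambda,n,p)>0$ such that, if $\|\mu'\|_{\cC}<K$, then the $L^p$ Dirichlet problem for $\cL=\di A\nabla+B\cdot\nabla$ is solvable and \eqref{main} holds.
\end{theorem}

\begin{corollary}\label{C:block}
The $L^p$ Dirichlet problem for $\partial_0^2+\sum_{i,j\ge1}\partial_i(A_{ij}\partial_j)$ is solvable whenever $A$ is $p$-elliptic.
\end{corollary}

All three follow quickly from one statement. For a function $g\ge0$ on $\Omega$ write
\[
\|g\|_*=\|\delta g\|_{L^\infty(\Omega)}+\|g\,dx\|_{\cC},
\]
and let $\di'$ denote the divergence in $x'$.

\begin{theorem}\label{T:gen}
Let $1<p<\infty$, let $A$ be $p$-elliptic with constants $\lambda_p,\Lambda$, and let $b:\Omega\to\R^{n-1}$ be locally Lipschitz. Set
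\begin{equation}\label{eps}
\eps=\big|(A_{00},\dots,A_{0,n-1})-(1,b)\big|+\delta\big(|\partial_0b|+|\di'b|+|B|\big).
\end{equation}
There is $K_0=K_0(\lambda_p,\Lambda,n,p)>0$ such that, if $\|\eps^2/\delta\|_*\le K_0$, then the $L^p$ Dirichlet problem for $\cL=\di A\nabla+B\cdot\nabla$ is solvable and \eqref{main} holds.
\end{theorem}

The proof in \cite{DP2} has two halves. A $p$-adapted square function $S_p$ is bounded by the datum plus a small multiple of $\tilde N$. Then $\tilde N$ is bounded by $S_p$, using pullbacks from Lipschitz graph domains, the stopping time and good-$\lambda$ argument of \cite{DHM}, and a passage from $S_2$ to $S_p$. To combine the halves one needs a priori finiteness, which is obtained by smoothing the coefficients and arguing separately for $p<2$ and $p\ge2$.

Feneuil, Mayboroda and Zhao \cite{FMZ} gave another proof, for operators without drift. They showed that only one row of $A$ needs to be restricted, so that feature of our statements is due to them. They also treat uniqueness and higher codimension, which we do not. Their proof keeps the two halves, in the form of local estimates on sawtooth regions.

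Here the two halves are replaced by a single inequality. By an elementary linearization of the supremum, it is enough to show that
\begin{equation}\label{embed}
\iint_\Omega|u|^pg\,dx\le C\|f\|^p_{L^p(\partial\Omega)}\qquad\text{whenever }g\ge0,\ \|g\|_*\le1 .
\end{equation}
Given $g$, we construct a weight $1\le\Theta\le2$ such that $\delta\Delta\Theta$ dominates a multiple of $g$ and a large multiple of $\eps^2/\delta+\delta|\nabla\Theta|^2$. We then test the equation with $\delta\Theta|u|^{p-2}u$. This produces the term $\iint|u|^p\delta\Delta\Theta$ with a favorable sign. That term absorbs every error and gives \eqref{embed}. Neither Carleson's embedding theorem nor the Hardy--Littlewood maximal theorem is used.

The use of a bounded subharmonic weight goes back to Uchiyama's lemma. Petermichl, Treil and Wick \cite{PTW} proved the embedding theorem for analytic functions by applying Green's formula with the exponential of a potential of the Carleson measure. For harmonic functions and Green potentials see \cite{TW,DoP}. The unweighted test function $\delta|u|^{p-2}u$ and the integration by parts used for $b$ come from \cite{DPP,DP1}. The duality between nontangential maximal functions and Carleson measures is classical; see \cite{CMS}, and \cite{HR} for averaged versions. Our contribution is to put the coefficient errors and the linearized maximal function into the same weight, which makes the estimate of $\tilde N$ by $S_p$ unnecessary. Only textbook facts on Sobolev spaces and the Laplacian are used without proof.

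Section 2 contains definitions and three elementary lemmas. The weighted estimate, which is the core of the paper, is in section 3. Section 4 relates \eqref{embed} to the maximal functions, and section 5 completes the proofs of the theorems.

\section{Basic notions and definitions}

Functions are complex valued unless said otherwise. We write $\xi\cdot\eta=\sum\xi_j\eta_j$, $\langle\xi,\eta\rangle=\xi\cdot\bar\eta$ and $e_0=(1,0,\dots,0)$, and we identify $\partial\Omega$ with $\R^{n-1}$. Double integrals are over $\Omega$ unless a domain is shown. Constants $C$ depend only on $\lambda_p,\Lambda,n,p$ and, in sections 4 and 5, on $a$.

\subsection{$p$-ellipticity}
For $\alpha,\beta\in\R^n$ let $\cJ_p(\alpha+i\beta)=\alpha/p+i\beta/p'$, where $p'=p/(p-1)$. The following condition originates in \cite{CM,CD}.

\begin{definition}
A measurable matrix $A$ is $p$-elliptic with constants $\lambda_p,\Lambda>0$ if, almost everywhere, $|A\xi|\le\Lambda|\xi|$ and $\re\langle A\xi,\cJ_p\xi\rangle\ge\lambda_p|\xi|^2$ for all $\xi\in\C^n$.
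\end{definition}

Since $\cJ_p(i\xi)=i\cJ_{p'}\xi$ and $\cJ_p\xi+\cJ_{p'}\xi=\xi$, such a matrix also satisfies
\begin{equation}\label{ell}
\re\langle A\xi,\cJ_{p'}\xi\rangle\ge\lambda_p|\xi|^2,\qquad \re\langle A\xi,\xi\rangle\ge2\lambda_p|\xi|^2 .
\end{equation}

To obtain admissible test functions we truncate the power $|u|^{p-2}$. For $k\ge1$ let $\rho_k(s)=\min(s^{p-2},k)$, extended continuously to $s=0$.

\begin{lemma}\label{L:trunc}
Let $A$ be $p$-elliptic and let $u\in W^{1,2}(\Omega)$ have trace $f$. Put
\[
\rho=\rho_k(|u|),\qquad w=\int_0^{|u|}\rho_k(s)s\,ds .
\]
Then $\rho u\in W^{1,2}(\Omega)$, $w\in W^{1,1}(\Omega)$, and almost everywhere
\begin{gather}
\nabla w=\re(\rho\bar u\nabla u),\qquad \rho|u|^2\le(p+2)w,\qquad 0\le\Tr w\le|f|^p,\label{w}\\
\re\langle A\nabla u,\nabla(\rho u)\rangle\ge\lambda_p\rho|\nabla u|^2.\label{coerc}
\end{gather}
Moreover, $w$ increases to $|u|^p/p$ as $k\to\infty$.
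\end{lemma}

\begin{proof}
The map $z\mapsto\rho_k(|z|)z$ is Lipschitz on $\C=\R^2$ and is the gradient of $z\mapsto\int_0^{|z|}\rho_k(s)s\,ds$. This gives the Sobolev regularity and the formula for $\nabla w$. The lower bound on $w$ follows from $\rho_k(\tau s)\ge\tau^p\rho_k(s)$ for $0<\tau<1$. The trace bound and the limit follow from $\rho_k(s)\uparrow s^{p-2}$.

Where $u\ne0$ and $\rho<k$, put $\xi=\bar u\nabla u/|u|$. Then $\re\xi=\nabla|u|$, and
\[
\nabla u=\frac{u}{|u|}\,\xi,\qquad
\nabla(\rho u)=\rho\frac{u}{|u|}\big(\xi+(p-2)\re\xi\big)=p\rho\frac{u}{|u|}\,\cJ_{p'}\xi .
\]
At almost every other point $\nabla(\rho u)=\rho\nabla u$, because the gradient of a Sobolev function vanishes a.e.\ on its zero set. In both cases \eqref{ell} gives \eqref{coerc}.
\end{proof}

\subsection{Nontangential maximal functions}
For $Q\in\partial\Omega$ and $a>0$ let $\Gamma_a(Q)=\{y\in\Omega:|y'-Q|<ay_0\}$, and define
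\[
\tilde N_{q,a}(u)(Q)=\sup_{x\in\Gamma_a(Q)}\Big(\fint_{W(x)}|u|^q\Big)^{1/q}.
\]
We also use the larger balls $W^*(x)=B_{3\delta(x)/4}(x)$ and, for $v\ge0$,
\[
N^*_a(v)(Q)=\sup_{x\in\Gamma_a(Q)}\fint_{W^*(x)}v .
\]

\subsection{Carleson measures}
The Carleson norm $\|\mu\|_{\cC}$ of a positive measure on $\Omega$ is the least constant such that
\[
\mu(\Omega\cap B_r(Q))\le\|\mu\|_{\cC}\,|\partial\Omega\cap B_r(Q)|\qquad\text{for all }Q\in\partial\Omega,\ r>0 .
\]
Call $(x,y)$ a \emph{close pair} if $|x-y|<\delta(x)/8$. For such a pair,
\begin{equation}\label{close}
\tfrac78\delta(x)<\delta(y)<\tfrac98\delta(x),\qquad B_{\delta(x)/8}(x)\subset W(y).
\end{equation}

\begin{lemma}\label{L:sup}
If $0\le g(x)\le\tilde g(y)$ for almost all close pairs, then $\|g\|_*\le C\|\tilde g\,dx\|_{\cC}$.
\end{lemma}

\begin{proof}
We have $g(x)\le\fint_{B_{\delta(x)/8}(x)}\tilde g\le C\|\tilde g\,dx\|_{\cC}/\delta(x)$. The first of these inequalities and Fubini's theorem also give $\iint_{\Omega\cap B_r(Q)}g\le C\iint_{\Omega\cap B_{2r}(Q)}\tilde g$.
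\end{proof}

\subsection{The $L^p$ Dirichlet problem}\label{SS:D}
Let $\dot W^{1,2}(\Omega)$ consist of the $u\in L^2_{\rm loc}(\overline\Omega)$ with $\nabla u\in L^2(\Omega)$. Its space of traces is $\dot B^{2,2}_{1/2}(\partial\Omega)$. The functions with trace zero form a Hilbert space $H$ with norm $\|\nabla\varphi\|_2$, and they satisfy Hardy's inequality $\|\varphi/\delta\|_2\le2\|\nabla\varphi\|_2$. Let $H_R$ be the closed subspace of those which vanish outside $B_R(0)$.

Assume that $A$ is $p$-elliptic and $\delta|B|\le\lambda_p/2$. The latter holds in Theorem \ref{T:gen} once $K_0\le\lambda_p^2/4$, since $\eps^2\le K_0$ pointwise. By Hardy's inequality and \eqref{ell}, the form
\[
\fa(u,\varphi)=\iint\langle A\nabla u,\nabla\varphi\rangle-(B\cdot\nabla u)\bar\varphi
\]
satisfies, for $u\in\dot W^{1,2}(\Omega)$ and $\varphi\in H$,
\begin{equation}\label{LM}
|\fa(u,\varphi)|\le C\|\nabla u\|_2\|\nabla\varphi\|_2,\qquad \re\fa(\varphi,\varphi)\ge\lambda_p\|\nabla\varphi\|_2^2 .
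\end{equation}
By the Lax--Milgram lemma, each $f\in\dot B^{2,2}_{1/2}(\partial\Omega)$ is the trace of exactly one $u\in\dot W^{1,2}(\Omega)$ with $\fa(u,\varphi)=0$ for all $\varphi\in H$. This is the \emph{energy solution} with datum $f$.

\begin{definition}\label{D:solv}
The $L^p$ Dirichlet problem is solvable if \eqref{main} holds for all energy solutions with datum $f\in L^p(\partial\Omega)\cap\dot B^{2,2}_{1/2}(\partial\Omega)$.
\end{definition}

For completeness, we check in section 5 that every $f\in L^p(\partial\Omega)$ is then attained almost everywhere by a solution satisfying \eqref{main}.

It is convenient to work with bounded supports. We call $u\in W^{1,2}(\Omega)$ a \emph{localized solution} if, for some $R$, it vanishes outside $B_R(0)$ and $\fa(u,\varphi)=0$ for all $\varphi\in H_R$.

\begin{lemma}\label{L:approx}
An energy solution $u$ with datum $f\in L^p(\partial\Omega)$ is the a.e.\ limit of a sequence of localized solutions whose traces have $L^p$ norm at most $C\|f\|_p$.
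\end{lemma}

\begin{proof}
Let $U_R=\{R/2<|x|<R\}$, let $c_R$ be the mean of $f$ over $\partial\Omega\cap U_R$, and put
\[
F_R=\chi_R(u-c_R),\qquad \chi_R(x)=\min\big(1,(2-2|x|/R)_+\big).
\]
By H\"older's inequality $|c_R|\le CR^{-(n-1)/p}\|f\|_p$. Hence $\|\Tr F_R\|_p\le C\|f\|_p$, and $F_R\to u$ pointwise as $R\to\infty$. The Poincar\'e and trace inequalities on the connected Lipschitz domain $\Omega\cap U_R$ give
$\|u-c_R\|_{L^2(\Omega\cap U_R)}\le CR\|\nabla u\|_{L^2(\Omega\cap U_R)}$. Therefore
\[
\|\nabla(u-F_R)\|_2\le C\|\nabla u\|_{L^2(\Omega\setminus B_{R/2}(0))}\to0 .
\]
By \eqref{LM} there is $v_R\in H_R$ with $\fa(v_R,\varphi)=\fa(u-F_R,\varphi)$ for all $\varphi\in H_R$, and $\|\nabla v_R\|_2\to0$. Then $F_R+v_R$ is a localized solution with the same trace as $F_R$. By Hardy's inequality, $v_R\to0$ a.e.\ along a sequence.
\end{proof}

\section{Estimates with a bounded subharmonic weight}

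We first construct the weight. This is a half-space version of the construction in \cite{PTW,DoP}.

\begin{lemma}\label{L:weight}
Let $g\ge0$ and $\|g\|_*\le2$. There is $\psi\in C^1(\Omega)$ with $\Delta\psi\in L^\infty_{\rm loc}(\Omega)$ such that
\[
0<\psi\le1,\qquad\delta|\nabla\psi|\le C,\qquad g+\delta|\nabla\psi|^2\le C\delta\Delta\psi .
\]
\end{lemma}

\begin{proof}
By the reflection formula, the Green function of $-\Delta$ in $\Omega$ is
\[
G(x,y)=c_n\int_{|x-y|^2}^{|x-y|^2+4x_0y_0}s^{-n/2}\,ds\le\frac{Cx_0y_0}{|x-y|^n}.
\]
Define
\[
M(x)=\iint G(x,y)\frac{g(y)}{y_0}\,dy .
\]
On $W(x)$ we have $g(y)/y_0\le8/x_0^2$, and $\iint_{W(x)}G(x,y)\,dy=Cx_0^2$ by scaling. For $j\ge0$, the Carleson condition shows that the shell $2^{j-1}x_0\le|x-y|<2^jx_0$ contributes at most $Cx_0(2^jx_0)^{-n}(2^jx_0)^{n-1}=C2^{-j}$. Thus $0\le M\le C$.

In the sense of distributions $-\Delta M=g/\delta$, which lies between $0$ and $2/\delta^2$. By the interior gradient estimate for Poisson's equation, $M\in C^1(\Omega)$ and
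\[
|\nabla M(x)|\le C\big(x_0^{-1}\|M\|_\infty+x_0\|\Delta M\|_{L^\infty(W(x))}\big)\le C/x_0 .
\]
Take $\psi=e^{-M}$. Then $1/C\le\psi\le1$, $|\nabla\psi|\le|\nabla M|$, and $\delta\Delta\psi=\psi\,(g+\delta|\nabla M|^2)$.
\end{proof}

\begin{proposition}\label{P:main}
There is $K_0=K_0(\lambda_p,\Lambda,n,p)\in(0,\lambda_p^2/4]$ such that, under the assumptions of Theorem \ref{T:gen}, every localized solution $u$ with trace $f\in L^p(\partial\Omega)$ satisfies \eqref{embed}.
\end{proposition}

\begin{proof}
Let $K_0=\theta^2$, where $0<\theta\le\min(1,\lambda_p/2)$ will be chosen at the end. Until then, constants are independent of $\theta$. Note that $\eps\le1$ and hence $|b|\le\Lambda+1$.

Given $g\ge0$ with $\|g\|_*\le1$, apply Lemma \ref{L:weight} to $g+\theta^{-2}\eps^2/\delta$, and set
\[
\Theta=1+\theta\psi,\qquad E=\eps+\delta|\nabla\Theta| .
\]
Then $1\le\Theta\le2$, $E\le C$, and
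\begin{equation}\label{Theta}
\theta g\le C\,\delta\Delta\Theta,\qquad
\frac{E^2}{\delta}\le2\theta^2\Big(\frac{\eps^2}{\theta^2\delta}+\delta|\nabla\psi|^2\Big)\le C\theta\,\delta\Delta\Theta .
\end{equation}
Fix $k\ge1$ and let $\rho,w$ be as in Lemma \ref{L:trunc}. We shall bound
\[
\mathcal I=\iint w\,\delta\Delta\Theta .
\]

\smallskip
\noindent\emph{Step 1: Green's formula.} Consider the real vector field
\[
Z=\Theta e_0-\delta\nabla\Theta+\big(-\di'(\delta\Theta b),\ \partial_0(\delta\Theta b)\big).
\]
The last summand is divergence free in the sense of distributions, so
\[
\di Z=\partial_0\Theta-\partial_0\Theta-\delta\Delta\Theta=-\delta\Delta\Theta .
\]
Since $\partial_0\delta=1$, we also have
\begin{equation}\label{Z}
|Z-\Theta\,(1,b)|=\delta\,\big|-\nabla\Theta+\big(-\di'(\Theta b),\partial_0(\Theta b)\big)\big|\le CE .
\end{equation}
In particular $|Z|\le C$.

Let $\eta_s=\min(1,(\delta/s-1)_+)$. The function $w\eta_s$ lies in $W^{1,1}$ and has compact support in $\Omega$. Therefore
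\[
\iint w\eta_s\,\delta\Delta\Theta=\iint\eta_s\,Z\cdot\nabla w+\frac1s\iint_{\{s<\delta<2s\}}w\,Z\cdot e_0 .
\]
As $x_0\to0$, $w(x_0,\cdot)\to\Tr w$ in $L^1$. Letting $s\to0$, and using monotone convergence on the left and \eqref{w} on the right, we get
\begin{equation}\label{step1}
\mathcal I\le\iint Z\cdot\nabla w+C\|f\|_p^p<\infty .
\end{equation}

\smallskip
\noindent\emph{Step 2: the equation.} The function $h=\delta\Theta$ is Lipschitz and vanishes on $\partial\Omega$. Hence $h\rho u\in H_R$, where $R$ is the radius associated with $u$, and
\begin{equation}\label{test}
0=\fa(u,h\rho u)=\iint h\,\langle A\nabla u,\nabla(\rho u)\rangle+\iint\rho\bar u\,\nabla u\cdot X,
\end{equation}
where
\[
X=A^T\nabla h-hB=\Theta A^Te_0+\delta A^T\nabla\Theta-\delta\Theta B .
\]
The vector $A^Te_0$ is the row $(A_{00},\dots,A_{0,n-1})$. So \eqref{eps} gives $|X-\Theta\,(1,b)|\le CE$, and then $|X-Z|\le CE$ by \eqref{Z}. Because $Z$ is real, $\re(\rho\bar u\,\nabla u\cdot Z)=Z\cdot\nabla w$. Take the real part of \eqref{test} and use \eqref{coerc} and $h\ge\delta$:
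\begin{equation}\label{step2}
\iint Z\cdot\nabla w\le\iint\rho\,\big(CE|u||\nabla u|-\lambda_p\delta|\nabla u|^2\big)
\le C\iint\rho|u|^2\frac{E^2}{\delta}\le C_1\theta\,\mathcal I .
\end{equation}
The second step is the arithmetic-geometric mean inequality. The third uses \eqref{w} and \eqref{Theta}.

\smallskip
\noindent\emph{Step 3: absorption.} The constant $C_1$ depends only on $\lambda_p,\Lambda,n,p$. Fix $\theta$ so that $C_1\theta\le1/2$. Since $\mathcal I$ is finite, \eqref{step1} and \eqref{step2} give $\mathcal I\le C\|f\|_p^p$. By \eqref{Theta},
\[
\iint wg\le C\theta^{-1}\|f\|_p^p .
\]
Letting $k\to\infty$ proves \eqref{embed}.
\end{proof}

\section{Bounds for the nontangential maximal function by Carleson integrals}

The first lemma is the elementary direction of the duality in \cite{CMS,HR}. It does not involve the equation.

\begin{lemma}\label{L:dual}
For every measurable $v\ge0$ on $\Omega$,
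\[
\int_{\partial\Omega}N_a^*(v)\,dQ\le C\sup\Big\{\iint vg:\ g\ge0,\ \|g\|_*\le1\Big\}.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $v$ is bounded, so that $\fint_{W^*(x)}v$ is continuous in $x$. Let $(z_j)$ be dense in $\Gamma_a(0)$. By monotone convergence again, we may replace the supremum over $\Gamma_a(Q)$ by the maximum over $Q+z_1,\dots,Q+z_N$, provided the bound is independent of $N$. Let $x(Q)$ be the first of these points at which the maximum is attained, and write $W_Q=W^*(x(Q))$. Then
\[
\int_{\partial\Omega}\Big(\fint_{W_Q}v\Big)dQ=\iint vg,\qquad\text{where}\quad
g(y)=\int_{\partial\Omega}\frac{\mathbf 1_{W_Q}(y)}{|W_Q|}\,dQ .
\]
If $y\in W_Q$, then $|W_Q|\ge y_0^n/C$ and $|y'-Q|\le4(a+1)y_0$. Hence $g(y)\le C/y_0$. For the same reason, $W_Q$ can meet $B_r(Q_0)$, with $Q_0\in\partial\Omega$, only if $|Q-Q_0|\le(4a+5)r$. Hence $\iint_{\Omega\cap B_r(Q_0)}g\le Cr^{n-1}$. Thus $\|g\|_*\le C$.
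\end{proof}

The following standard consequence of Caccioppoli's inequality is needed only to control $\tilde N_{2,a}$ when $p<2$.

\begin{lemma}\label{L:RH}
Let $A,B$ be as in section \ref{SS:D}, and let $u\in W^{1,2}_{\rm loc}(\Omega)$ be a weak solution of $\cL u=0$. Then
\[
\Big(\fint_{W(x)}|u|^2\Big)^{1/2}\le C\fint_{W^*(x)}|u|\qquad\text{for all }x\in\Omega .
\]
\end{lemma}

\begin{proof}
Rescale so that $\delta(x)=1$. Then $|B|\le C$ on $W^*(x)$. Choose $\eta\in C_c^\infty(W^*(x))$ with $0\le\eta\le1$, $|\nabla\eta|\le C$, and $\eta=1$ on $W(x)$, and let $J=\|\eta^{n+1}u\|_2$. Testing with $\eta^{2n+4}u$ gives $\|\nabla(\eta^{n+2}u)\|_2\le CJ$. By Sobolev's inequality, $\|\eta^{n+2}u\|_q\le CJ$ for $q=2(n+1)/n$. With $\alpha=(n+1)/(n+2)$ we have $\alpha/q+(1-\alpha)=1/2$, so H\"older's inequality gives
\[
J\le\|\eta^{n+2}u\|_q^{\alpha}\,\|u\|_{L^1(W^*(x))}^{1-\alpha}\le CJ^{\alpha}\|u\|_{L^1(W^*(x))}^{1-\alpha}.
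\]
Since $J<\infty$, the claim follows.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T:gen}]
Take $K_0$ from Proposition \ref{P:main}, and let $u$ be an energy solution with datum $f\in L^p(\partial\Omega)$. By Lemma \ref{L:approx}, Proposition \ref{P:main} and Fatou's lemma, $u$ satisfies \eqref{embed}. Lemma \ref{L:dual} then gives
\[
\int_{\partial\Omega}N^*_a(|u|^p)\,dQ\le C\|f\|_p^p .
\]
Clearly $\tilde N_{p,a}(u)^p\le CN_a^*(|u|^p)$. The same bound holds for $\tilde N_{2,a}(u)^p$, by Lemma \ref{L:RH} and H\"older's inequality. This proves \eqref{main}.
\end{proof}

\noindent\emph{Remark (general data and boundary values).}
Given $f\in L^p(\partial\Omega)$, choose $f_j\in C_c^\infty(\partial\Omega)$ converging to $f$ in $L^p$. By \eqref{main} and Caccioppoli's inequality, the energy solutions $u_j$ converge in $W^{1,2}_{\rm loc}(\Omega)$ to a weak solution $u$. By Fatou's lemma, \eqref{main} holds for the pairs $(u,f)$ and $(u-u_j,f-f_j)$. It also follows from \eqref{main} that $u$ is the energy solution when $f\in\dot B^{2,2}_{1/2}(\partial\Omega)$.

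Extend $f_j$ to $F_j\in C_c^\infty(\R^n)$ and put $v=u_j-F_j\in H$. By Fubini's theorem and Hardy's inequality,
\[
\int_{\partial\Omega}\iint_{\Gamma_{2a+1}(Q)}|v|^2\delta^{-n-1}\,dy\,dQ=C\iint|v|^2\delta^{-2}<\infty .
\]
If $x\in\Gamma_a(Q)$, then $W(x)\subset\Gamma_{2a+1}(Q)$. So for a.e.\ $Q$ we have $\fint_{W(x)}|v|^2=O(\delta(x))$ in $\Gamma_a(Q)$. Consequently
\[
\limsup_{\Gamma_a(Q)\ni x\to Q}\Big|\fint_{W(x)}u-f(Q)\Big|\le\tilde N_{2,a}(u-u_j)(Q)+|f-f_j|(Q)\qquad\text{a.e.}
\]
The right side tends to zero in $L^p$. Thus the averages of $u$ converge nontangentially to $f$ almost everywhere.

\begin{proof}[Proof of Theorem \ref{T:pert}]
By \eqref{close} and Lemma \ref{L:sup} applied to $|A^0-A^1|^2/\delta$, we have $\|A^0-A^1\|_\infty^2\le C\|m\|_{\cC}$. Since $|\cJ_p\xi|\le|\xi|$, for small $K$ the matrix $A^1$ is $p$-elliptic with constants $\lambda_p/2$ and $2\Lambda$.

Take $b=(A^0_{01},\dots,A^0_{0,n-1})$, which is real. As $A^0_{00}=1$, we have $\di'b=\sum_j\partial_jA^0_{0j}$. The function \eqref{eps} formed from $A^1$, $B^1$ and $b$ therefore satisfies
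\[
\frac{\eps^2}{\delta}\le C\,\frac{|A^0-A^1|^2}{\delta}+C\delta\Big(|B^0-B^1|^2+\sum_j|\partial_0A^0_{0j}|^2+\Big|\sum_j\partial_jA^0_{0j}\Big|^2+|B^0|^2\Big).
\]
For almost all close pairs $(x,y)$, the right side at $x$ is at most $C$ times the density of $m+\mu'$ at $y$, by \eqref{close}. Lemma \ref{L:sup} gives $\|\eps^2/\delta\|_*\le CK$. For small $K$, Theorem \ref{T:gen} applies to $\cL_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:osc}]
We mollify as in \cite{DPP}. Fix $0\le\phi\in C_c^\infty(B_{1/8}(0))$ with integral one, and set
\[
b_j(x)=\iint A_{0j}(z)\,x_0^{-n}\phi\Big(\frac{x-z}{x_0}\Big)\,dz,\qquad1\le j\le n-1 .
\]
These functions are real and smooth. For every $x$, the kernel has integral one in $z$, and its $x$-gradient has integral zero and $L^1$ norm at most $C/x_0$. Together with \eqref{close}, this gives
\[
|A_{0j}(x)-b_j(x)|+\delta(x)|\nabla b_j(x)|\le C\osc_{W(y)}A_{0j}
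\]
for almost all close pairs. Lemma \ref{L:sup} yields $\|\eps^2/\delta\|_*\le C\|\mu'\|_{\cC}$, and Theorem \ref{T:gen} applies when $K$ is small.
\end{proof}

Finally, in Corollary \ref{C:block} the full matrix $\operatorname{diag}(1,A)$ is $p$-elliptic, and the choice $b=0$ gives $\eps=0$. The corollary therefore follows from Theorem \ref{T:gen}.

\begin{thebibliography}{FMZ}

\bibitem[CD]{CD} A. Carbonaro and O. Dragi\v{c}evi\'c, \emph{Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients}, J. Eur. Math. Soc. \textbf{22} (2020), 3175--3221.

\bibitem[CM]{CM} A. Cialdea and V. Maz'ya, \emph{Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients}, J. Math. Pures Appl. \textbf{84} (2005), 1067--1100.

\bibitem[CMS]{CMS} R. Coifman, Y. Meyer and E. M. Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. \textbf{62} (1985), 304--335.

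\bibitem[Da]{Da} B. Dahlberg, \emph{On the absolute continuity of elliptic measures}, Amer. J. Math. \textbf{108} (1986), 1119--1138.

\bibitem[DHM]{DHM} M. Dindo\v{s}, S. Hwang and M. Mitrea, \emph{The $L^p$ Dirichlet boundary problem for second order elliptic systems with rough coefficients}, arXiv:1708.02289.

\bibitem[DPP]{DPP} M. Dindo\v{s}, S. Petermichl and J. Pipher, \emph{The $L^p$ Dirichlet problem for second order elliptic operators and a $p$-adapted square function}, J. Funct. Anal. \textbf{249} (2007), 372--392.

\bibitem[DP1]{DP1} M. Dindo\v{s} and J. Pipher, \emph{Regularity theory for solutions to second order elliptic operators with complex coefficients and the $L^p$ Dirichlet problem}, Adv. Math. \textbf{341} (2019), 255--298.

\bibitem[DP2]{DP2} M. Dindo\v{s} and J. Pipher, \emph{Perturbation theory for solutions to second order elliptic operators with complex coefficients and the $L^p$ Dirichlet problem}, arXiv:1805.08614.

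\bibitem[DoP]{DoP} K. Domelevo and S. Petermichl, \emph{Sharpness of Uchiyama's lemma and its harmonic analogue}, arXiv:2612.41378.

\bibitem[FKP]{FKP} R. Fefferman, C. Kenig and J. Pipher, \emph{The theory of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. \textbf{134} (1991), 65--124.

\bibitem[FMZ]{FMZ} J. Feneuil, S. Mayboroda and Z. Zhao, \emph{The Dirichlet problem in domains with lower dimensional boundaries}, Rev. Mat. Iberoam. \textbf{37} (2021), 821--910; arXiv:1810.06805.

\bibitem[HR]{HR} T. Hyt\"onen and A. Ros\'en, \emph{On the Carleson duality}, Ark. Mat. \textbf{51} (2013), 293--313.

\bibitem[KP]{KP} C. Kenig and J. Pipher, \emph{The Dirichlet problem for elliptic equations with drift terms}, Publ. Mat. \textbf{45} (2001), 199--217.

\bibitem[PTW]{PTW} S. Petermichl, S. Treil and B. D. Wick, \emph{Carleson potentials and the reproducing kernel thesis for embedding theorems}, Illinois J. Math. \textbf{51} (2007), 1249--1263.

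\bibitem[TW]{TW} S. Treil and B. D. Wick, \emph{The matrix-valued $H^p$ corona problem in the disk and polydisk}, J. Funct. Anal. \textbf{226} (2005), 138--172.

\end{thebibliography}

\end{document}
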